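\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sm}{\setminus}

\title{A short proof of the rainbow factor theorem for hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Coulson, Keevash, Perarnau and Yepremyan proved that a hypergraph whose minimum
$\ell$-degree is asymptotically above the threshold for an $H$-factor has a
rainbow $H$-factor in every suitably bounded edge-colouring. We give a short,
elementary proof of the full theorem that quotes no external result. We partition
the vertices into blocks of constant size so that every block inherits the degree
condition and all edges inside blocks have different colours. The blocks can then
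be tiled with no regard to the colours.
\end{abstract}

\section{Introduction}

Throughout, $1\le \ell<r$ are integers and $k=r-\ell$. For an $r$-graph $G$, let
$\delta_\ell(G)$ be the minimum, over all $\ell$-sets $L$ of vertices, of the
number of edges containing $L$. Let $H$ be an $r$-graph on $h$ vertices. An
\emph{$H$-factor} of $G$ is a set of vertex-disjoint copies of $H$ covering
$V(G)$. For $h\mid n$, let $\delta_\ell(H,n)$ be the least $\delta\ge0$ such that
every $n$-vertex $r$-graph $G$ with $\delta_\ell(G)>\delta n^k$ has an
$H$-factor, and put
\[
\delta^*_\ell(H)=\liminf_{j\to\infty}\delta_\ell(H,jh).
\]
An edge-colouring of an $n$-vertex $r$-graph is \emph{$\mu$-bounded} if
\begin{itemize}
\item[(i)] there are at most $\mu n^{r-1}$ edges of each colour, and
\item[(ii)] every set of $r-1$ vertices lies in at most $\mu n$ edges of each colour.
\end{itemize}
A subgraph is \emph{rainbow} if its edges have distinct colours.

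\begin{theorem}[Coulson, Keevash, Perarnau and Yepremyan \cite{CKPY}]\label{main}
For all $1\le\ell<r\le h$ and $\eps>0$ there are $\mu>0$ and $n_0$ such that the
following holds. Let $H$ be an $r$-graph on $h$ vertices, and let $G$ be an
$r$-graph on $n\ge n_0$ vertices with $h\mid n$ and
$\delta_\ell(G)\ge(\delta^*_\ell(H)+\eps)n^{k}$. Then every $\mu$-bounded
edge-colouring of $G$ admits a rainbow $H$-factor.
\end{theorem}

\paragraph{Previous work.}
To my knowledge, the only earlier proof of Theorem~\ref{main} in full generality
is the original one. It applies the lopsided local lemma of Erd\H{o}s and
Spencer~\cite{ES} to a uniformly random $H$-factor of $G$. That distribution is
hard to handle, and it is controlled by constructing many ``feasible switchings''
between $H$-factors. These come from ``suitable'' partial factors and random
transverse partitions, whose analysis uses Talagrand's inequality, Janson's form
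of Suen's inequality and a point estimate for the binomial distribution.

Kathapurkar, Morris and Perarnau~\cite{KMPe} follow the same scheme for loose
Hamilton cycles, and remark that their additional ideas remove condition (ii)
when $H$ is linear. For graphs, Glock and Joos~\cite{GJ} obtain results of this
kind from a rainbow blow-up lemma.

\paragraph{What is new.}
We replace the random $H$-factor by a uniformly random partition of $V(G)$ into
sets of constant size. A part of low minimum degree is treated as a bad event, in
the same way as a repeated colour. The distribution now does not depend on $G$,
so no switchings between $H$-factors have to be constructed, and only three
expectations have to be estimated. This proves the following statement, in which
$H$ does not appear.

\begin{theorem}\label{blocks}
For $0<\eta<1$ there is $m_0=m_0(r,\eta)$ such that the following holds whenever
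$m\ge m_0$, $n\ge m^2$, $m\mid n$ and $0\le d\le1$. Let $G$ be an $n$-vertex
$r$-graph with $\delta_\ell(G)\ge(d+3\eta)n^k$ and with an $m^{-2r-2}$-bounded
edge-colouring. Then $V(G)$ can be partitioned into $m$-sets $B_1,\dots,B_{n/m}$
such that $\delta_\ell(G[B_i])>dm^k$ for every $i$ and $\bigcup_i G[B_i]$ is
rainbow.
\end{theorem}

Theorem~\ref{main} follows by tiling each $B_i$ arbitrarily, after dealing with
the remainder of $n$ modulo $m$. We obtain $\mu=\frac12m^{-2r-2}$, where $m$ is
the constant order at which the uncoloured threshold is invoked. For the
corresponding $m$, the argument in the arXiv version of~\cite{CKPY} needs
$\mu<((hm)!)^{-2}$.

\paragraph{Sources of the ideas.}
Everything we use is proved below, but the ingredients have precedents.
Lemma~\ref{local} is a case of the lopsided local lemma~\cite{ES}, combined with
the negative dependence in random matchings established by Lu and
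Sz\'ekely~\cite{LS} and by Lu, Mohr and Sz\'ekely~\cite{LMS}. Random sets of
constant size that inherit a degree condition appear in~\cite{CKPY}, and
partitions into such sets are used for uncoloured problems
in~\cite{FK,JLS,KMPo}. Our proof of this inheritance uses the sampling argument
for Chernoff's bound due to Impagliazzo and Kabanets~\cite{IK}; see
also~\cite{LL}. Aigner-Horev, Hefetz and Person~\cite{AHP}, working with Hamilton
cycles in graphs, also use the local lemma to find a rainbow subgraph to which an
uncoloured theorem applies. They sample edges instead of a vertex partition.

\section{Partitions without flaws}

Let $V$ be a finite set whose size is divisible by $m$. A \emph{block} is an
$m$-subset of $V$, and a \emph{partition} always means a partition into blocks.
Suppose that certain sets $F$, each consisting of one block or of two disjoint
blocks, are declared to be \emph{flaws}. Write $V(F)$ for the union of the blocks
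in $F$.

\begin{lemma}\label{local}
Let $P$ be a uniformly random partition of $V$. If
\begin{equation}\label{hyp}
\sum_{\text{flaws }F:\ v\in V(F)}\PP(F\subseteq P)\le\frac1{8m}
\qquad\text{for every }v\in V,
\end{equation}
then some partition of $V$ contains no flaw.
\end{lemma}

\begin{proof}
For $U\subseteq V$, let $A_U$ be the event that $P$ contains no flaw $F$ with
$V(F)\subseteq U$. We first show that
\begin{equation}\label{neg}
\PP(A_U\mid F\subseteq P)\le\PP(A_U)
\qquad\text{for every flaw $F$ with }V(F)\cap U=\emptyset .
\end{equation}
Let $B$ be any block disjoint from $U$, and fix $b\in B$. Given a block
$B'\ni b$, take a permutation of $V$ that exchanges $B\sm B'$ with $B'\sm B$ and
fixes all other vertices. It maps the partitions containing $B$ bijectively to
those containing $B'$. Every new block that it creates meets $B$, so it creates
no flaw inside $U$. Hence $\PP(A_U\mid B\in P)\le\PP(A_U\mid B'\in P)$. Exactly
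one block $B'\ni b$ belongs to $P$, so averaging over $B'$ gives
$\PP(A_U\mid B\in P)\le\PP(A_U)$. This settles flaws with one block. If
$F=\{B,C\}$, then given $C\in P$ the rest of $P$ is a uniformly random partition
of $V\sm C$. Applying the one-block inequality in $V\sm C$ and then in $V$ gives
\[
\PP(A_U\mid B,C\in P)\le\PP(A_U\mid C\in P)\le\PP(A_U),
\]
which proves \eqref{neg}.

Next we show, by induction on $|U|$, that
\begin{equation}\label{step}
\PP(A_U)\ge\Bigl(1-\frac1{4m}\Bigr)\PP(A_{U-v})\qquad\text{for all }v\in U.
\end{equation}
Let $\mathcal F$ be the set of flaws $F$ with $v\in V(F)\subseteq U$. For
$F\in\mathcal F$, the set $U\sm V(F)$ is obtained from $U-v$ by deleting fewer
than $2m$ vertices. Since $(1-\frac1{4m})^{2m}\ge\frac12$, the induction
hypothesis gives $\PP(A_{U\sm V(F)})\le2\,\PP(A_{U-v})$. If $A_{U-v}$ holds and
$A_U$ fails, then $P$ contains some $F\in\mathcal F$, and $A_{U\sm V(F)}$ holds.
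So by \eqref{neg} and \eqref{hyp},
\[
\PP(A_{U-v})-\PP(A_U)
\le\sum_{F\in\mathcal F}\PP(F\subseteq P)\,\PP(A_{U\sm V(F)})
\le\frac{2}{8m}\,\PP(A_{U-v}).
\]
This is \eqref{step}. As $\PP(A_\emptyset)=1$, we conclude that
$\PP(A_V)\ge(1-\frac1{4m})^{|V|}>0$.
\end{proof}

\section{Proof of Theorem~\ref{blocks}}

Put $V=V(G)$, $\nu=m^{-2r-2}$ and $t=\lfloor\sqrt m\rfloor$. In all estimates,
$m$ is large in terms of $r$ and $\eta$. The flaws are:
\begin{itemize}
\item[(a)] single blocks $B$ with $\delta_\ell(G[B])\le dm^k$;
\item[(b)] single blocks $B$ for which $G[B]$ is not rainbow;
\item[(c)] pairs of disjoint blocks $B,C$ for which $G[B]$ and $G[C]$ share a colour.
\end{itemize}
A partition with no flaw is exactly what we need, so it suffices to check
\eqref{hyp}. Fix $v\in V$, and let $B$ be the block containing $v$ in the random
partition $P$. Thus $B$ is a uniformly random $m$-set containing $v$, and the sum
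in \eqref{hyp} is the expected number of flaws in $P$ that involve $B$. We bound
the contribution of each type.

\paragraph{Type (a).}
Fix an $\ell$-set $L\subseteq V$ and condition on $L\subseteq B$. Let $p$ be the
conditional probability that $L$ is \emph{low}, meaning that it lies in at most
$dm^k$ edges of $G[B]$. Draw disjoint $k$-sets $K_1,\dots,K_t$ one after another,
uniformly at random, from $B\sm(L\cup\{v\})$. Call $K_i$ a \emph{hit} if
$L\cup K_i$ is an edge. Before each draw at most $rt$ vertices have been used,
counting those of $L\cup\{v\}$.

If $B$ is not revealed, then by symmetry each $K_i$, given the earlier draws, is
a uniformly random $k$-set of unused vertices of $V$. It is therefore a hit with
probability at least
\[
\frac{(d+3\eta)n^k-rt\,n^{k-1}}{\binom nk}\ \ge\ k!\,(d+2\eta)=:\beta .
\]
If $B$ is revealed and $L$ is low, then each $K_i$, given the earlier draws, is a
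hit with probability at most
\[
\frac{dm^k}{\binom{m-rt}{k}}\ \le\ k!\,(d+\eta)=:\alpha ,
\]
because $m^k/\binom{m-rt}k\to k!$ as $m\to\infty$. Together these give
\[
p\,(1-\alpha)^t\le\PP(\text{no hit}\mid L\subseteq B)\le(1-\beta)^t .
\]
Since $\alpha+\eta\le\beta\le1$, we have $\alpha<1$ and
$1-\beta\le(1-\eta)(1-\alpha)$. Hence $p\le(1-\eta)^t$. Finally,
$\sum_L\PP(L\subseteq B)=\binom m\ell$, so type (a) contributes at most
$m^\ell(1-\eta)^t$.

\paragraph{Type (b).}
List $B$ as $x_1=v,x_2,\dots,x_m$, with $x_2,\dots,x_m$ in random order, and
write $x_I=\{x_i:i\in I\}$. Let $I,J$ be distinct $r$-subsets of
$\{1,\dots,m\}$. As $|I\triangle J|\ge2$, some index $j\ne1$ lies in exactly one
of them, say in $J$. Given all $x_i$ with $i\ne j$, the vertex $x_j$ is uniform
among $n-m+1\ge n/2$ vertices. By (ii), at most $\nu n$ of these make $x_I$ and
$x_J$ edges of the same colour. Summing over $I$ and $J$, type (b) contributes at
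most $2m^{2r}\nu=2/m^2$.

\paragraph{Type (c).}
Reveal $B$. By (i), at most $m^r\nu n^{r-1}$ edges of $G$ have a colour that
appears in $G[B]$. The rest of $P$ is a uniformly random partition of $V\sm B$,
so a given $r$-subset of $V\sm B$ lies inside one of its blocks with probability
\[
\prod_{i=1}^{r-1}\frac{m-i}{n-m-i}\le\Bigl(\frac{2m}n\Bigr)^{r-1}.
\]
Hence type (c) contributes at most $2^{r-1}m^{2r-1}\nu\le1/m^2$.

\medskip
The total is at most $m^\ell(1-\eta)^{\lfloor\sqrt m\rfloor}+3/m^2$, which is
less than $1/(8m)$ for large $m$. So Lemma~\ref{local} applies. \qed

\section{Proof of Theorem~\ref{main}}

There are finitely many $r$-graphs on $h$ vertices, so we may let $\mu$ and $n_0$
depend on $H$. We may also assume $\delta^*_\ell(H)+\eps\le1$, since otherwise
there is no such $G$. Put $\eta=\eps/5$ and $d=\delta^*_\ell(H)+\eta$, so that
$\delta_\ell(G)\ge(d+4\eta)n^k$. By the definition of $\delta^*_\ell(H)$, there
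is a multiple $m$ of $h$ with $m\ge\max\{m_0(r,\eta),1/\eta\}$ and
$\delta_\ell(H,m)\le d$. Set
\[
\mu=\tfrac12m^{-2r-2}\qquad\text{and}\qquad n_0=2m^2 .
\]
Let $s$ be the remainder of $n$ modulo $m$. Then $0\le s<m$ and $h\mid s$.

\medskip\noindent
\textbf{Claim.} \emph{Let $G'$ be obtained from $G$ by deleting any $s$ vertices,
and all edges whose colour lies in a given set of at most $m^r$ colours. Then
$G'$ has a rainbow $H$-factor.}

\medskip
Indeed, $G'$ has $n'=n-s\ge m^2$ vertices, and $m\mid n'$. Its colouring is
$2\mu$-bounded, because $(n'/n)^{r-1}\ge(1-\frac1{2m})^{r-1}\ge\frac12$. An
$\ell$-set lies in at most $n^{k-1}$ sets of size $r-1$, so by (ii) it lies in at
most $\mu n^k$ edges of each colour. Each remaining $\ell$-set therefore loses at
most
\[
sn^{k-1}+m^r\mu n^k\le n^k/m\le\eta n^k
\]
edges, and $\delta_\ell(G')\ge(d+3\eta)(n')^k$. Apply Theorem~\ref{blocks} to
$G'$. Since $\delta_\ell(H,m)\le d$, every $G'[B_i]$ has an $H$-factor. The union
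of these factors lies in $\bigcup_iG'[B_i]$, so it is rainbow. This proves the
claim.

Now use the claim twice. First delete any $s$ vertices and no colours, and keep
$s/h$ copies of $H$ from the resulting rainbow factor. These copies cover exactly
$s$ vertices and use at most $m^r$ colours. Then start again from $G$, and delete
those vertices and those colours. The resulting rainbow factor, together with the
$s/h$ copies that we kept, is a rainbow $H$-factor of $G$. \qed

\begin{thebibliography}{99}

\bibitem{AHP} E. Aigner-Horev, D. Hefetz and Y. Person,
Resilience of rainbow Hamilton cycles in pseudorandom graphs, arXiv:2609.26655.

\bibitem{CKPY} M. Coulson, P. Keevash, G. Perarnau and L. Yepremyan,
Rainbow factors in hypergraphs,
\emph{J. Combin. Theory Ser. A} 172 (2020), 105184; arXiv:1803.10674.

\bibitem{ES} P. Erd\H{o}s and J. Spencer,
Lopsided Lov\'asz local lemma and Latin transversals,
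\emph{Discrete Appl. Math.} 30 (1991), 151--154.

\bibitem{FK} A. Ferber and M. Kwan,
Dirac-type theorems in random hypergraphs,
\emph{J. Combin. Theory Ser. B} 155 (2022), 318--357.

\bibitem{GJ} S. Glock and F. Joos,
A rainbow blow-up lemma, arXiv:1802.07700.

\bibitem{IK} R. Impagliazzo and V. Kabanets,
Constructive proofs of concentration bounds,
\emph{Proc. APPROX--RANDOM 2010}, 617--631.

\bibitem{JLS} F. Joos, R. Lang and N. Sanhueza-Matamala,
Robust Hamiltonicity, arXiv:2312.15262.

\bibitem{KMPe} A. Kathapurkar, P. Morris and G. Perarnau,
A rainbow Dirac theorem for loose Hamilton cycles in hypergraphs, arXiv:2501.07644.

\bibitem{KMPo} T. Kelly, A. M\"uyesser and A. Pokrovskiy,
Optimal spread for spanning subgraphs of Dirac hypergraphs, arXiv:2308.08535.

\bibitem{LL} N. Linial and Z. Luria,
Chernoff's inequality -- a very elementary proof, arXiv:1403.7739.

\bibitem{LMS} L. Lu, A. Mohr and L. Sz\'ekely,
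Quest for negative dependency graphs,
in \emph{Recent Advances in Harmonic Analysis and Applications},
Springer, 2013, 243--258.

\bibitem{LS} L. Lu and L. Sz\'ekely,
Using Lov\'asz local lemma in the space of random injections,
\emph{Electron. J. Combin.} 14 (2007), R63.

\end{thebibliography}
\end{document}
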